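\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\SKR}{\mathrm{SKR}}
\newcommand{\rsp}{r_{\mathrm{SP}}}
\begin{document}

\title{Spatially Adaptive Detection for Satellite-based QKD without Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Detector arrays let a satellite quantum key distribution (QKD) receiver reject background light by following the speckle pattern that turbulence creates. The best existing selection rule, Best-$K$, requires that pattern to be known exactly. We propose a strategy that requires no channel state information (CSI). It labels each click with the number of clicks that its element registered in the same coherence time, and distills each class separately. We prove that it is secure against general attacks and derive its asymptotic secret key rate. When noisy preprocessing replaces on/off activation, it loses less than $5.5$ bits per element and coherence time against the best CSI-aided sorting of the clicks, for every turbulence law and every noise level. At large counts the worst-case loss tends to a constant between $1.5$ and $2.75$ bits, which no CSI-free sorting can improve. With on/off activation the worst-case loss is unbounded. For Gamma and lognormal turbulence we give explicit loss bounds for every convex key rate, including two-way rates. Whenever Best-$K$ with perfect CSI yields key, the CSI-free receiver yields more once the counts per coherence time pass an explicit level. Under fully developed speckle, four signal photons per element suffice for an advantage that grows exponentially with the background.
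\end{abstract}

\section{Introduction}
Satellite links carry quantum key distribution (QKD) over distances that fiber loss rules out \cite{liao}. The signal that reaches the ground is weak, however, and turbulence breaks its image into a speckle pattern that changes within milliseconds. Background light fills the focal plane evenly. A detector wide enough to catch the whole pattern therefore collects much noise, which raises the quantum bit error rate (QBER) and lowers the secret key rate (SKR).

Yang, Afxenti and Safari \cite{yas} addressed this problem with arrays of single-photon detectors. In each coherence time, their Best-$K$ strategy activates the subset of elements that maximizes the SKR, and their simulations show a clear gain in moderate turbulence. The strategy has two limitations. It needs perfect channel state information (CSI), namely the signal intensity at every element. It also merges elements of different quality into one key with one QBER.

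Each limitation has been studied before. Sorting bits by a known tag goes back to \cite{gllp}, and Su, Pan and Ma \cite{spm} recently gave the rates for public and private tags. One may combine such sorting with noisy preprocessing \cite{kgr,kr} or two-way post-processing \cite{gl,chau,wmuk}. This gives the strongest benchmark that we know for an array, but the tag is again CSI. Selection in time usually obtains CSI from a probe beam \cite{arts,prts}. The closest work to ours is the filter of Erven \emph{et al.} \cite{erven}, which instead discards time blocks with a low count. They tuned it experimentally, suggested splitting the retained blocks into QBER classes, and left its security open. To our knowledge, the amount of key lost by relying on counts has not been bounded.

This paper shows that the quantum clicks can replace CSI at a bounded cost. There are three contributions. First, we give a count-resolved strategy, prove its security, and find its exact rate (Theorem~\ref{th:sec} and Lemma~\ref{le:rate}). Second, as our main result, we bound its loss against the CSI-aided benchmark by a constant number of bits per element and coherence time (Theorems~\ref{th:erg} and~\ref{th:main}). A matching converse fixes the worst-case constant at large counts and shows that on/off activation admits no such bound. Third, we show when the strategy, without CSI, outperforms Best-$K$ with perfect CSI (Theorem~\ref{th:bk} and Corollary~\ref{co:exp}). All results are analytical.

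\section{System Model}
This section describes the receiver, on which security rests, and then the channel and noise models, which are used only to evaluate performance.

\subsection{System Description}
We keep the downlink and receiver of \cite{yas}. Alice sends ideal single-photon BB84 states at clock rate $P_{\rm tx}$, with uniform bases and bits. Bob's balanced beam splitter and two polarizing beam splitters feed four arrays of $N$ memoryless threshold detectors. The four detectors with index $i$ form \emph{element} $i$. They view the same input modes, with equal efficiency and with independent dark counts of equal probability $d_i$. Different elements view orthogonal modes. Eve controls the channel, including the background.

A clock period gives a \emph{click} at element $i$ if some detector fires, and all that fire belong to element $i$ and to one basis. If both detectors of that basis fire, Bob takes a random bit. The \emph{record} lists the element that clicked, if any, in each period. It contains neither bases nor bit values.

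\subsection{Statistical Model of Atmospheric Channel}
As in \cite{yas}, the transmittance $\eta$ and the fractions $P_i$ of the signal that fall on the elements are constant during a coherence time $T_c$, called a \emph{block}. Different blocks are independent and identically distributed. Element $i$ receives on average
\begin{equation}
s_i=P_{\rm tx}T_c\,\eta P_i
\end{equation}
signal photons in a block. The law of $(s_1,\dots,s_N)$ is arbitrary, with finite means. The receiver knows $T_c$, but neither this law nor its realizations.

\subsection{Noise Model}
Each detector registers $n_B>0$ noise counts per clock period on average. The mean numbers of noise clicks and of all clicks at element $i$ in a block are
\begin{equation}
b=4n_BP_{\rm tx}T_c,\qquad \lambda_i=s_i+b .
\end{equation}
For all strategies we use the low-flux model, which drops terms of relative order $\eta+Nn_B$. Given the realization, the clicks of the elements form independent Poisson processes. Each click at element $i$ is independently a noise click with probability $b/\lambda_i$, and is sifted with probability $1/2$. Alignment is perfect, so the QBER of the element is
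\begin{equation}
e_i=b/(2\lambda_i).
\end{equation}

\section{Count-Resolved Detection Strategy}

\subsection{QKD Performance Metrics}
Call $r:[0,\frac12]\to[0,1]$ \emph{admissible} if two conditions hold. First, $r$ is continuous and convex, and vanishes on $[\frac14,\frac12]$. Second, some post-processing of qubit BB84, composably secure against general attacks, yields $r(e)-o(1)$ key bits per sifted bit when the error fraction in both bases tends to $e$.

The Shor--Preskill rate $\rsp(e)=[1-2H_2(e)]^+$ is admissible \cite{sp}. Here $H_2$ is the binary entropy, and the threshold is $e_0\approx0.11003$. If Alice first flips each key bit with an optimized probability $q$, the achievable rate is \cite{kgr,kr}
\begin{align}
r_*(e)=\max_{0\le q\le1/2}\Big[&1-H_2(e+q-2eq)-H_2(e)\nonumber\\
&+H_2\Big(\tfrac{1+\sqrt{1-16e(1-e)q(1-q)}}{2}\Big)\Big],\label{eq:kgr}
\end{align}
with threshold $e_*\approx0.12412$. Two-way post-processing reaches the threshold $1/5$ \cite{chau}. A nonincreasing rate that is not convex can be replaced by its greatest convex minorant, which has the same threshold.

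An element of known intensity $\lambda$ yields
\begin{equation}
F(\lambda)=\frac{\lambda}{2}\,r\Big(\frac{b}{2\lambda}\Big)
\end{equation}
bits per block. We set $F=0$ on $[0,b]$. As the perspective of $r$, the function $F$ is convex. It vanishes on $[0,2b]$ and is at most $\lambda/2$. Hence
\begin{equation}
F(\lambda)=\int(\lambda-y)^+\mu(dy)\label{eq:hinge}
\end{equation}
for a positive measure $\mu$ on $[2b,\infty)$ of mass at most $1/2$.

In this notation the Best-$K$ strategy achieves
\begin{equation}
\SKR_{\rm BK}=\frac1{T_c}\E\max_{\mathbf S}\sum_{i\in\mathbf S}\frac{\lambda_i}{2}\big[1-2H_2(e_{\mathbf S})\big],\label{eq:bk}
\end{equation}
where $e_{\mathbf S}=|\mathbf S|b/(2\sum_{i\in\mathbf S}\lambda_i)$ and the empty set is allowed.\footnote{We include the noise-click probability $1-e^{-Kn_B}$, which is absent from the printed sifted and error rates of \cite{yas} but is used in their QBER analysis.} The global threshold strategy of \cite{yas} picks one particular $\mathbf S$, so it achieves no more.

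\subsection{Count-Resolved Strategy}
The strategy has three steps.
\begin{enumerate}
\item Bob keeps every element active. After the transmission he announces the record.
\item A click at element $i$ gets the label $(i,k)$, where $k$ is the number of clicks at that element in the same block.
\item Clicks with equal labels, from all blocks, form a class. Each class is sifted, tested and distilled separately, with post-processing chosen for its measured QBER.
\end{enumerate}
Counts above a cutoff are discarded, so that there are finitely many classes. In the rates below, the number of blocks and then the cutoff tend to infinity.

The label of a click depends on earlier and later detections, and Eve can influence all of them. This does not affect security.

\begin{theorem}\label{th:sec}
Divide the clicks into finitely many classes by any function of the record. Process class $c$ with a qubit BB84 protocol that is $\varepsilon_c$-secure against general attacks. Then the concatenated key is $\sum_c\varepsilon_c$-secure against general attacks, including those with multimode and multiphoton inputs.
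\end{theorem}

\begin{IEEEproof}
Absorb the detector loss, which is common within an element, into the channel. Bob's measurement commutes with the photon numbers entering the elements, so he may measure these first. A click at element $i$ requires that all photons, say $n$ of them, enter that element.

Let $n\ge1$. All photons must take the same arm of the beam splitter. For either arm, the Kraus operator of this event is $2^{-n/2}$ times the identity. The probability of no dark count outside the relevant detector pair is also the same for both arms. Given a click, the basis $\beta$ is therefore uniform and independent of the state.

Ignore for now the dark counts in that pair. The expectation of Bob's $\pm1$ outcome is given by the polarization observable
\[
|0_\beta\rangle\langle0_\beta|^{\otimes n}-|1_\beta\rangle\langle1_\beta|^{\otimes n},
\]
whatever the spatial modes. It is supported on the symmetric subspace. On that subspace, the squashing theorem \cite{bml,tt} provides one channel to a qubit whose ideal BB84 measurements reproduce this observable for both bases. On the complement we output a maximally mixed qubit. Dark counts in the pair flip the bit with probability $d_i/2$ in either basis, which is a depolarizing channel on the qubit. For $n=0$, basis and bit are uniform, and we again output a maximally mixed qubit.

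The receiver is thus equivalent to an instrument that outputs the record and one qubit per click, followed by measurements in independent uniform bases. Give this instrument to Eve. In the entanglement-based description of the source, she then fixes the classes before either party chooses a basis. Each class is an instance of qubit BB84, in which the other classes may be counted as part of Eve's system. Replacing the class keys by ideal keys one at a time gives the bound.
\end{IEEEproof}

We next compute the rate of a general \emph{labeling}. The label of a click may depend on its element, its time and the record of its block. If it also depends on the realization, the labeling is \emph{CSI-aided}. Otherwise it is \emph{CSI-free}.

\begin{lemma}\label{le:rate}
Fix an admissible $r$. Add a test click to a block, at a uniform time and a uniform element $I$, and let $C$ be its label. The labeling yields $N\,\E F(\E[\lambda_I|C])$ bits per block. In particular, the count-resolved strategy achieves
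\begin{equation}
\SKR_{\rm CR}=\frac1{T_c}\sum_{i=1}^N\E F(\hat\lambda_i),\qquad\hat\lambda_i=\E[\lambda_i|J_i],\label{eq:cr}
\end{equation}
where $J_i$ is Poisson with mean $\lambda_i$. No labeling exceeds
\begin{equation}
\SKR_{\rm CSI}=\frac1{T_c}\sum_{i=1}^N\E F(\lambda_i).\label{eq:csi}
\end{equation}
If the $\lambda_i$ are independent, no CSI-free labeling exceeds \eqref{eq:cr}.
\end{lemma}

\begin{IEEEproof}
By the Mecke equation \cite[Ch.~4]{lp}, the expected sum of a function over the points of a Poisson process equals the integral, against the intensity, of its expected value at an added point. Class $c$ therefore receives $N\E[\lambda_I\ind_{C=c}]$ clicks per block on average. Weighting each click by its error probability $b/(2\lambda_I)$ gives $N(b/2)\Pr(C=c)$. By the law of large numbers, the QBER of the class tends to $b/(2\E[\lambda_I|C=c])$ in both bases. Half of its clicks are sifted, so it yields $N\Pr(C=c)F(\E[\lambda_I|C=c])$ bits per block.

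Under the count-resolved strategy the test click has label $(I,J_I+1)$, where $J_I$ counts the clicks already present. This gives \eqref{eq:cr}. Jensen's inequality gives the bound \eqref{eq:csi}. If the $\lambda_i$ are independent, the mean of $\lambda_i$ given the whole record is $\hat\lambda_i$, and Jensen's inequality gives the last claim.
\end{IEEEproof}

Labeling by a finely quantized $\lambda_i$ approaches \eqref{eq:csi}, which for $r=\rsp$ is the public-tag rate of \cite{spm}. The quantity $\hat\lambda_i$ is Robbins' empirical Bayes estimate \cite{robbins}. The parties never compute it, since they measure the QBER of each class directly.

\subsection{Soft Activation}
On/off activation puts a corner in $\rsp$ at $e_0$. Near that corner, any error in estimating the intensity costs key at first order. Noisy preprocessing acts as a continuous activation, from fully on at $q=0$ to off at $q=1/2$. We now show that it removes the corner and leaves a bounded curvature.

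\begin{lemma}\label{le:curv}
The rate $r_*$ is convex and continuously differentiable on $(0,\frac12]$. On $(0,e_*)$ it is smooth and strictly larger than $\rsp$, and
\begin{equation}
\kappa:=\sup_{0<e<e_*}e^2r_*''(e)\quad\text{satisfies}\quad6<\kappa<11 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
We work in nats until the last step. Put
\[
w=(1-2e)^2,\quad u=(1-2q)^2,
\]
and $a=1-w$, $v=1-u$, $y=uw$. Let
\[
A(x)=\frac{\operatorname{artanh}\sqrt x}{\sqrt x}=\sum_{k\ge0}\frac{x^k}{2k+1}=\int_0^1\frac{dt}{1-t^2x}.
\]
The function $\Phi(x)=\ln2-H_2((1-\sqrt x)/2)$ has derivative $A/2$. The bracket in \eqref{eq:kgr} is $R=\Phi(w)+\Phi(y)-\Phi(1-av)$, and
\begin{equation}
g:=2\,\partial_uR=wA(y)-aA(1-av).
\end{equation}

\emph{Step 1: fixed $q$.} The last term of \eqref{eq:kgr} is the entropy of a mixture, with weights $1-e$ and $e$, of two pure states with overlap $1-2q$. It is concave in $e$. Subtracting it from $H_2(e)$ gives the conditional entropy of the mixing bit given the state, which is also concave. Thus $R$ is convex in $e$, and so is its maximum over $q$. The two other entropy terms of $R$ each have second derivative at most $1/(e(1-e))$. Hence
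\begin{equation}
0\le e^2\partial_e^2R\le 2e/(1-e).\label{eq:fixed}
\end{equation}

\emph{Step 2: the optimal $q$.} If $w\le1/2$, then $g\le0$, because $w\le a$ and $y\le1-av$. Let $w>1/2$. Substitute $t=(wz)^{-1/2}$ and $t=(w+az)^{-1/2}$ in the two integrals for $A$. This gives
\[
g=\int_1^\infty\frac{\rho(z)\,dz}{z-u},\quad
2\rho(z)=\sqrt{\frac wz}\,\ind_{z>1/w}-\frac{a}{\sqrt{w+az}} .
\]
Since $w>a$, the sign of $\rho(z)$ is that of $z-1/w$. Therefore
\begin{equation}
W(u):=-\partial_u\big[(\tfrac1w-u)g\big]=\int_1^\infty\frac{|\rho(z)|\,|z-\frac1w|}{(z-u)^2}\,dz
\end{equation}
is positive and increasing in $u$. Also $g\to-\infty$ as $u\to1$.

At $u=0$ we have
\[
g=w-aA(w)=w-1+\sum_{k\ge1}\frac{2w^k}{4k^2-1}.
\]
This increases with $w$, tends to $1$, and is negative at $w=9/16$, where $A=\frac23\ln7$. Let $w_*>9/16$ be its zero. For $w\le w_*$ the maximizer is $u=0$, where $R=0$. For $w>w_*$ it is the unique zero $u(w)\in(0,1)$ of $g$. So $w_*=(1-2e_*)^2$. Since $u(w)$ is neither $0$ nor $1$, we have $r_*>\rsp$ on $(0,e_*)$. At this zero,
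\begin{equation}
-g_u=wW(u)/(1-y)\ge wW(0)/(1-y)>0,\label{eq:gu}
\end{equation}
so $u(w)$ is smooth. It tends to $0$ as $w\downarrow w_*$. As $r_*'=\partial_eR$ at the maximizer, and $R$ vanishes identically at $u=0$, the derivative $r_*'$ is continuous at $e_*$.

\emph{Step 3: a bound on $W(0)$.} From the definition and the series for $A$,
\begin{align*}
W(0)&=\tfrac23w-aA(w)+a^2A'(w)/w\\
&=\frac1{3w}-\frac{19}{15}+\frac{136}{105}w+\sum_{k\ge2}c_kw^k,\\
c_k&=\frac2{4k^2-1}-\frac4{(2k+1)(2k+3)(2k+5)}>0 .
\end{align*}
This increases for $w\ge9/16$, since $1/(3w^2)<136/105$ there. Evaluating at $9/16$ with $2xA'(x)=1/(1-x)-A(x)$ gives
\begin{equation}
W(0)\ge\tfrac38+\tfrac{56}{81}-\big(\tfrac7{16}+\tfrac{49}{162}\big)\tfrac23\ln7>0.106 .\label{eq:W}
\end{equation}

\emph{Step 4: the curvature.} We use two inequalities:
\begin{equation}
(1-x)A'\le A/3,\qquad(1-x)A^2\le1-x/3 .\label{eq:A}
\end{equation}
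The first holds because $(1-x)A'=\sum_kx^k/((2k+1)(2k+3))$. For the second, the $k$th coefficient of $A^2$ is the mean of $1,\frac13,\dots,\frac1{2k+1}$. These means decrease, starting with $1$ and $2/3$.

Differentiation gives
\[
g_w=A(y)+yA'(y)+A(1-av)-avA'(1-av),
\]
which is positive by \eqref{eq:A}. At the maximizer, $aA(1-av)=wA(y)$ and $a^2A'(1-av)=w^2A'(y)+|g_u|$. Thus
\begin{align}
ag_w&=A(y)+w(u-w)A'(y)-v|g_u|\label{eq:gw}\\
&\le A(y)+y(1-y)A'(y)\le(1+y/3)A(y).\nonumber
\end{align}
By \eqref{eq:A} again,
\[
(1-y)(ag_w)^2\le(1-y/3)(1+y/3)^2\le32/27 .
\]
Optimizing over $u$ adds $g_w^2/(2|g_u|)$ to the second derivative in $w$. Since $(dw/de)^2=16w$ and $e=a/(2+2\sqrt w)$,
\begin{equation}
e^2r_*''=e^2\partial_e^2R+\frac{2w}{(1+\sqrt w)^2}\,\frac{(ag_w)^2}{|g_u|}.\label{eq:curv}
\end{equation}
Now use \eqref{eq:fixed}, \eqref{eq:gu} and \eqref{eq:W}, with $e<1/8$ and $\sqrt w>3/4$:
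\[
e^2r_*''<\frac27+\frac{32}{49}\cdot\frac{32}{27}\cdot\frac1{0.106}<7.59 .
\]
This is less than $11$ bits.

Finally let $w\downarrow w_*\approx0.5651$. Then $A(w)\to w/a$ and $A'(w)\to1/(2w)$, so
\begin{align*}
|g_u|&\to a^2/(2w)-w^2/3\approx0.0608,\\
ag_w&\to1-a^2/(2w)\approx0.8327 .
\end{align*}
By \eqref{eq:curv}, $e^2r_*''$ tends to about $4.20$ nats, which exceeds $6$ bits.
\end{IEEEproof}

\section{Analytical Results}
By Lemma~\ref{le:rate}, the absence of CSI costs element $i$
\begin{equation}
\Delta_i=\E F(\lambda_i)-\E F(\hat\lambda_i)\ge0
\end{equation}
bits per block. We first bound this loss for common turbulence laws, then for all laws, and finally compare with Best-$K$. The index $i$ is dropped in the proofs.

\subsection{Loss under Turbulence Statistics}
\begin{theorem}\label{th:erg}
For every admissible $r$, $\Delta_i\le\frac14\sqrt{\E\lambda_i}$. If $\ln\lambda_i$ has a density bounded by $D$, then also
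\begin{equation}
\Delta_i\le\frac D4\Big(1+\frac1{\max\{1,4b-1\}}\Big)\le\frac D2 .\label{eq:erg}
\end{equation}
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:hinge}, $\Delta=\int\delta(y)\mu(dy)$, where
\[
\delta(y)=\E(\lambda-y)^+-\E(\hat\lambda-y)^+ .
\]
Write $x^+=(|x|+x)/2$ and use $\E\hat\lambda=\E\lambda$. This gives $\delta(y)\le\frac12\E|\lambda-\hat\lambda|$. Moreover $\E(\lambda-\hat\lambda)^2\le\E(\lambda-J)^2=\E\lambda$, and the first bound follows.

For the second, let $j=\lfloor y\rfloor+1$. Let $\Gamma$ be the $j$th arrival time of a unit-rate Poisson process independent of $\lambda$. Then $\Pr(J\ge j|\lambda)=\Pr(\Gamma\le\lambda|\lambda)$, so
\begin{equation}
\E(\hat\lambda-y)^+\ge\E[(\lambda-y)\ind_{J\ge j}]=\E[(\lambda-y)\ind_{\Gamma\le\lambda}].\label{eq:keep}
\end{equation}
Hence $\delta(y)$ is at most the expectation of $|\lambda-y|$ on the event that $\lambda$ lies between $y$ and $\Gamma$. The density of $\lambda$ is at most $D/\lambda$. Therefore
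\[
\delta(y)\le D\,\E\int_y^\Gamma\frac{\lambda-y}{\lambda}\,d\lambda=D\big[j-y+y\ln y-y\,\E\ln\Gamma\big].
\]
Put $c=j-\frac12$. The digamma function satisfies $\E\ln\Gamma=\psi(j)\ge\ln c$. Since $\ln(y/c)\le(y-c)/c$ and $|y-c|\le\frac12$, the bracket is at most
\[
\frac12+\frac{(y-c)^2}{c}\le\frac12+\frac1{4c}.
\]
On the support of $\mu$ we have $2c\ge\max\{1,4b-1\}$, and $\mu$ has mass at most $1/2$.
\end{IEEEproof}

The element intensities in \cite{yas} are fitted by Gamma and lognormal laws. If $s_i$ has density $p$ and mean $\bar s$, we may take $D=\sup sp(s)+b\sup p(s)$. For a Gamma law of shape $m\ge1$, Stirling's bound gives $sp(s)\le\sqrt{m/(2\pi)}$. Its density is log-concave, and hence at most the inverse standard deviation $\sqrt m/\bar s$. For a lognormal law with log-variance $\sigma^2$, both suprema are explicit. We obtain
\begin{equation}
D_{\rm Gamma}=\sqrt m\Big(0.4+\frac b{\bar s}\Big),\quad
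D_{\rm logn}=\frac{1+\exp(\sigma^2)\,b/\bar s}{\sigma\sqrt{2\pi}} .
\end{equation}
For example, $n_B=10^{-6}$, a $1$\,GHz clock and $T_c=1$\,ms give $b=4$. For $m=1$ and $\bar s\ge16$, perfect CSI is then worth less than $0.18$ bit per element and block. This holds for every admissible rate, one-way or two-way.

\subsection{Loss under Arbitrary Statistics}
The constant $D$ is large for an element whose intensity hardly fluctuates. With soft activation, no condition on the law is needed.

\begin{theorem}\label{th:main}
(a) Let $r=r_*$. For every channel law and every $b>0$,
\begin{equation}
\Delta_i\le\frac\kappa4\min\Big\{2,\;1+\frac1{3b}\Big\}<5.5 .\label{eq:main}
\end{equation}
(b) Let $r=r_*$ and $\epsilon>0$. For all large $b$ there is a channel law under which every CSI-free labeling falls short of \eqref{eq:csi} by at least $\kappa/4-\epsilon$ bits per element and block.

(c) Let $r=\rsp$ and $b\ge1$. There is a channel law under which every CSI-free labeling falls short of Best-$K$ by at least $0.06\sqrt b$ bits per element and block.
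\end{theorem}

\begin{IEEEproof}
(a) By Lemma~\ref{le:curv}, $F$ is continuously differentiable. It vanishes up to $b/(2e_*)$, and beyond that point
\begin{equation}
F''(y)=\frac{e^2r_*''(e)}{2y}\le\frac\kappa{2y},\qquad e=\frac b{2y}.\label{eq:F2}
\end{equation}
Let $z=J+1$. Convexity gives $F(\hat\lambda)\ge F(z)+F'(z)(\hat\lambda-z)$. After taking expectations we may replace $\hat\lambda$ by $\lambda$ on the right, because $z$ is a function of $J$. By Taylor's formula,
\[
\Delta\le\E\int_z^\lambda(\lambda-y)F''(y)\,dy\le\frac\kappa2\,\E\Big[\lambda\ln\frac\lambda z-\lambda+z\Big].
\]
Fix $\lambda$. The Poisson identity $\lambda\E\phi(J+1)=\E[J\phi(J)]$ turns the last expectation into $1-\E[J\ln(J/\lambda)]$. By Jensen's inequality, $\E[J\ln(J/\lambda)]\ge0$. Also, for $x\ge0$,
\[
x\ln x\ge(x-1)+\tfrac12(x-1)^2-\tfrac16(x-1)^3,
\]
since the fourth derivative of $x\ln x$ is positive. The second and third central moments of $J$ both equal $\lambda$. Taking $x=J/\lambda$ gives $\E[J\ln(J/\lambda)]\ge\frac12-\frac1{6\lambda}$. Now \eqref{eq:main} follows from $\lambda\ge b$.

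In (b) and (c) we take the $\lambda_i$ independent and identically distributed. By Lemma~\ref{le:rate}, it then suffices to bound $\Delta$ from below.

(b) Choose $e_1<e_*$ with $e_1^2r_*''(e_1)>\kappa-\epsilon$. Put $y_1=b/(2e_1)$ and $\omega=b^{3/4}$. Give $\lambda$ the density $\omega^{-1}\cos^2(\pi(\lambda-y_1)/(2\omega))$ on $|\lambda-y_1|\le\omega$. Its Fisher information is $\pi^2/\omega^2$, and that of the count is $1/\lambda$. The van Trees inequality \cite{gill} gives
\[
\E(\lambda-\hat\lambda)^2\ge\frac1{\E[1/\lambda]+\pi^2/\omega^2}=(1-o(1))\,y_1 .
\]
By \eqref{eq:F2} and continuity, $F''\ge(\kappa-\epsilon-o(1))/(2y_1)$ on the support, which also contains $\hat\lambda$. Therefore
\[
\Delta\ge\tfrac12\inf F''\cdot\E(\lambda-\hat\lambda)^2\ge\tfrac14(\kappa-\epsilon)-o(1).
\]

(c) At $y_0=b/(2e_0)>4.54\,b$, the slope of $F$ jumps from $0$ to $\frac12+\log_2(1-e_0)>0.33$. So $\mu$ has an atom of at least this mass at $y_0$. Let $\lambda=y_0\pm\alpha$ with equal probabilities, where $\alpha=\sqrt{y_0/8}$. Best-$K$ attains \eqref{eq:csi} here, by activating the brighter elements.

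Let $V$ be the total variation distance between the two laws of $J$. Then $\E(\lambda-y_0)^+=\alpha/2$ and $\E(\hat\lambda-y_0)^+=\alpha V/2$. The relative entropy of the dimmer law with respect to the brighter one is at most $(2\alpha)^2/(y_0+\alpha)\le1/2$ nat. Pinsker's inequality gives $V\le1/2$. Hence $\Delta\ge0.33\,\alpha/4\ge0.06\sqrt b$.
\end{IEEEproof}

Parts (a) and (b) show that the worst-case value of CSI tends to exactly $\kappa/4$ bits per element and block. This lies between $1.5$ and $2.75$. For $b\ge4$ the loss is already below $3$ bits. The square-root loss in (c) is the one familiar from binary statistical decisions \cite{hp}. Noisy preprocessing was introduced to raise the QBER threshold, and here it also removes that loss.

\subsection{Performance against the Best-$K$ Strategy}
Let $\hat{\mathbf S}$ be the maximizer in \eqref{eq:bk}, and let $d(\cdot\|\cdot)$ be the binary relative entropy in bits.

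\begin{theorem}\label{th:bk}
For every admissible $r\ge\rsp$,
\begin{equation}
T_c(\SKR_{\rm CR}-\SKR_{\rm BK})=bG-\sum_{i=1}^N\Delta_i ,\label{eq:gain}
\end{equation}
where
\begin{align*}
G={}&\E\sum_{i\in\hat{\mathbf S}}\frac{d(e_i\|e_{\hat{\mathbf S}})}{2e_i}\\
&+\E\sum_{i=1}^N\frac{r(e_i)-\ind_{i\in\hat{\mathbf S}}[1-2H_2(e_i)]}{4e_i}\ \ge0
\end{align*}
depends only on $r$ and the law of the signal-to-noise ratios $\eta P_i/n_B$. For $r=r_*$, we have $G>0$ if some $e_i$ is below $e_*$ with positive probability. This includes every law with $\SKR_{\rm BK}>0$. In that case $\SKR_{\rm CR}>\SKR_{\rm BK}$ whenever $b\ge5.5N/G$.
\end{theorem}

\begin{IEEEproof}
The pooled QBER $e_{\mathbf S}$ is the mean of the $e_i$ over $\mathbf S$ with weights $\lambda_i$. Therefore
\[
\sum_{i\in\mathbf S}\lambda_i\big[H_2(e_{\mathbf S})-H_2(e_i)\big]=\sum_{i\in\mathbf S}\lambda_i\,d(e_i\|e_{\mathbf S}).
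\]
Subtract \eqref{eq:bk} from \eqref{eq:csi} and substitute $\lambda_i=b/(2e_i)$. This gives $T_c(\SKR_{\rm CSI}-\SKR_{\rm BK})=bG$, and hence \eqref{eq:gain}. Every summand of $G$ is nonnegative. For $r=r_*$, Lemma~\ref{le:curv} shows that the $i$th term of the second sum is positive when $e_i<e_*$. Theorem~\ref{th:main}(a) gives the last claim.
\end{IEEEproof}

The first sum in $G$ is the key that Best-$K$ loses by pooling elements. The second is the key that it loses by on/off activation and Shor--Preskill processing. At fixed signal-to-noise ratios, the gain $bG$ grows linearly with the number of pulses per block, while the cost of lacking CSI stays bounded.

Large signal counts are not always needed. Consider fully developed speckle, with one speckle per element.

\begin{corollary}\label{co:exp}
Let each $s_i$ be exponential with mean $1/\theta$. For every admissible $r$ and every $e>0$ with $r(e)>0$,
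\begin{equation}
\frac{\SKR_{\rm CR}}{\SKR_{\rm BK}}\ge\frac{r(e)}{1+\theta}\exp\Big\{\frac b2\Big[\frac\theta{e_0}-\frac{(1+\theta)\ln(1+\theta)}{e}\Big]\Big\}.\label{eq:ratio}
\end{equation}
\end{corollary}

\begin{IEEEproof}
Put $y=b/(2e)$. Since $r$ is nonincreasing, $F(\lambda)\ge\frac12r(e)(\lambda-y)^+$. Apply \eqref{eq:keep}, which holds for any $j\ge1$, with $j=\lceil(1+\theta)y\rceil$. Extending the integral over $\lambda$ from $[b,\infty)$ to $[0,\infty)$ adds only negative terms. Thus
\begin{align*}
\E(\hat\lambda-y)^+&\ge\E\int_\Gamma^\infty\theta\exp\{-\theta(\lambda-b)\}(\lambda-y)\,d\lambda\\
&=\frac{\exp(\theta b)}{(1+\theta)^{j}}\Big(\frac j{1+\theta}-y+\frac1\theta\Big)\\
&\ge\frac{\exp(\theta b)}{\theta\,(1+\theta)^{(1+\theta)y+1}} .
\end{align*}
By Lemma~\ref{le:rate} and the proof of Theorem~\ref{th:bk}, Best-$K$ yields at most \eqref{eq:csi} with $r=\rsp$. Per element and block, this is at most
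\[
\tfrac12\E(\lambda-y_0)^+=\exp\{-\theta(y_0-b)\}/(2\theta),
\]
where $y_0=b/(2e_0)$. Dividing the two bounds gives \eqref{eq:ratio}.
\end{IEEEproof}

If $r$ has threshold $e_r$, the ratio grows exponentially in $b$ as soon as
\[
(1+1/\theta)\ln(1+\theta)<e_r/e_0 .
\]
The left side increases with $\theta$. For $r_*$ the right side exceeds $1.127$, and the left side is below $1.116$ at $\theta=1/4$. Four signal photons per element and block are therefore enough. For two-way post-processing the right side exceeds $1.81$, and the left side is below $1.65$ at $\theta=2$. Half a photon is then enough. Both key rates decay as $b$ grows, so this is a gain in the tolerance of strong background light.

\section{Conclusion}
We have shown that a detector-array QKD receiver can reject noise without knowing the speckle pattern. Sorting clicks by their counts is secure against general attacks. With soft activation it comes within a constant number of bits per element and coherence time of the best CSI-aided sorting, and the constant is optimal at large counts. Above an explicit count level it outperforms Best-$K$ with perfect CSI, using the same detectors. The rates are asymptotic and assume single photons, matched detectors and a known coherence time. The optimality statements concern labelings with a given post-processing rate, and do not determine the secret key capacity. Decoy-state sources, detector mismatch and the choice of classes for a finite satellite pass remain for future work.

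\begin{thebibliography}{99}
\bibitem{liao} S.-K. Liao \emph{et al.}, ``Satellite-to-ground quantum key distribution,'' \emph{Nature}, vol.~549, pp.~43--47, 2017.
\bibitem{yas} Y. Yang, I. Afxenti, and M. Safari, ``Spatially adaptive detection for satellite-based QKD under atmospheric turbulence channel,'' arXiv:2605.16678, 2026.
\bibitem{gllp} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, ``Security of quantum key distribution with imperfect devices,'' \emph{Quantum Inf. Comput.}, vol.~4, pp.~325--360, 2004.
\bibitem{spm} Y. Su, Z. Pan, and X. Ma, ``General tagging framework for quantum key distribution,'' arXiv:2612.50282.
\bibitem{kgr} B. Kraus, N. Gisin, and R. Renner, ``Lower and upper bounds on the secret-key rate for quantum key distribution protocols using one-way classical communication,'' \emph{Phys. Rev. Lett.}, vol.~95, 080501, 2005.
\bibitem{kr} O. Kern and J. M. Renes, ``Improved one-way rates for BB84 and 6-state protocols,'' arXiv:0712.1494, 2007.
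\bibitem{gl} D. Gottesman and H.-K. Lo, ``Proof of security of quantum key distribution with two-way classical communications,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, pp.~457--475, 2003.
\bibitem{chau} H. F. Chau, ``Practical scheme to share a secret key through a quantum channel with a 27.6\% bit error rate,'' \emph{Phys. Rev. A}, vol.~66, 060302, 2002.
\bibitem{wmuk} S. Watanabe, R. Matsumoto, T. Uyematsu, and Y. Kawano, ``Key rate of quantum key distribution with hashed two-way classical communication,'' \emph{Phys. Rev. A}, vol.~76, 032312, 2007.
\bibitem{arts} G. Vallone \emph{et al.}, ``Adaptive real time selection for quantum key distribution in lossy and turbulent free-space channels,'' \emph{Phys. Rev. A}, vol.~91, 042320, 2015.
\bibitem{prts} W. Wang, F. Xu, and H.-K. Lo, ``Prefixed-threshold real-time selection method in free-space quantum key distribution,'' \emph{Phys. Rev. A}, vol.~97, 032337, 2018.
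\bibitem{erven} C. Erven \emph{et al.}, ``Studying free-space transmission statistics and improving free-space quantum key distribution in the turbulent atmosphere,'' \emph{New J. Phys.}, vol.~14, 123018, 2012.
\bibitem{sp} P. W. Shor and J. Preskill, ``Simple proof of security of the BB84 quantum key distribution protocol,'' \emph{Phys. Rev. Lett.}, vol.~85, pp.~441--444, 2000.
\bibitem{bml} N. J. Beaudry, T. Moroder, and N. L\"utkenhaus, ``Squashing models for optical measurements in quantum communication,'' \emph{Phys. Rev. Lett.}, vol.~101, 093601, 2008.
\bibitem{tt} T. Tsurumaru and K. Tamaki, ``Security proof for quantum-key-distribution systems with threshold detectors,'' \emph{Phys. Rev. A}, vol.~78, 032302, 2008.
\bibitem{lp} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge Univ. Press, 2017.
\bibitem{robbins} H. Robbins, ``An empirical Bayes approach to statistics,'' in \emph{Proc. 3rd Berkeley Symp. Math. Statist. Probab.}, vol.~1, 1956, pp.~157--163.
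\bibitem{gill} R. D. Gill and B. Y. Levit, ``Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound,'' \emph{Bernoulli}, vol.~1, pp.~59--79, 1995.
\bibitem{hp} K. Hirano and J. R. Porter, ``Asymptotics for statistical treatment rules,'' \emph{Econometrica}, vol.~77, pp.~1683--1701, 2009.
\end{thebibliography}
\end{document}
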